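\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Classification at a quantized singularity]{Classification of order $N+1$ for singular Liouville equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
$$-\Delta v=\la V(x)|x|^{2N}e^v\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,$$
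that blow up at the origin as $\la\to0^+$. Here $N$ is any positive integer, $\Omega$ is any smooth bounded planar domain containing $0$, and $V$ is a positive potential whose derivatives are subject to no vanishing assumption. From Taylor expansions of order $N+1$ at $0$ we define a complex number $Q$ and a threshold $\Lambda\in[0,\infty]$. Blow-up occurs if $|Q|<\Lambda$, and neither simple nor non-simple blow-up occurs if $|Q|>\Lambda$. For every $N$, both outcomes are possible with the same expansion when $|Q|=\Lambda$. This extends the classification of D'Aprile, Wei and Zhang, which concerns $N=1$, the unit ball and $\nabla V(0)=0$. For every odd $N$ we also obtain non-simple blow-up with a fixed real-analytic potential.
\end{abstract}

\maketitle

\section{Introduction}

Liouville equations with singular sources describe conformal metrics with conical points, self-dual vortices and mean field limits of planar flows. In all these settings one needs to know when a sequence of solutions can concentrate at a source.

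Let $\Omega\subset\R^2\simeq\C$ be a smooth bounded domain containing the origin, let $N\ge1$ be an integer, and put $n=N+1$. We consider
\beq\label{eq}
-\Delta v=\la V(x)|x|^{2N}e^v\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,
\eeq
where
\beq\label{hyp}
V\in C^{N+2}(\overline\Omega),\qquad \min_{\overline\Omega}V>0 .
\eeq
A \emph{blow-up sequence} is a sequence of solutions $v_k$, with $\la=\la_k\to0^+$, such that
$$\la_k\int_\Omega V|x|^{2N}e^{v_k}dx\le C,\qquad \max_\Omega v_k\to+\infty,\qquad \sup_{\Omega\setminus B_\delta}v_k\le C(\delta)\quad\forall\delta>0 .$$
Along a subsequence, there are two possibilities.

\smallskip
\noindent{\bf I CASE.} The blow-up is \emph{simple}: $\sup_\Omega\big(v_k+2n\log|x|+\log\la_k\big)\le C$.

\noindent{\bf II CASE.} The blow-up is \emph{non-simple}: this supremum tends to $+\infty$.
\smallskip

By Prajapat and Tarantello \cite{PT}, the finite mass solutions of $-\Delta U=|z|^{2N}e^U$ in $\C$ are the bubbles
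\beq\label{bubble}
U_{b,t}(z)=\log\frac{8n^2t^2}{(t^2+|z^n-b|^2)^2},\qquad b\in\C,\ t>0 .
\eeq
In the first case $v_k(r_kz)+\log(\la_kV(0)r_k^{2n})$ converges, along a subsequence and for suitable $r_k\to0$, to some $U_{\xi,1}$, which we call the \emph{profile}. In the second case, by Kuo and Lin \cite{KL} and Bartolucci and Tarantello \cite{BT2}, the rescaled mass concentrates at the roots of $z^n=b_*$ for some $|b_*|=1$.

Blow-up at an integer source was constructed by del Pino, Esposito and Musso \cite{DEM1} when the source may move with $\la$. For a fixed source, sufficient conditions were given by D'Aprile \cite{D}; see also \cite{Wu}. Vanishing conditions on the potential in the non-simple case are the subject of \cite{WZ1,WZ2,DWZvan}. D'Aprile, Wei and Zhang obtained the following necessary and sufficient condition.

\begin{thm}[\cite{DWZ}]\label{old}
Let $N=1$ and $\Omega=B_1$. Assume \eqref{hyp}, that $V(0)=1$, and that $0$ is a nondegenerate critical point of $V$. Then a blow-up sequence exists if and only if $\det D^2V(0)>0$, and the blow-up is simple.
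\end{thm}

Guo and Lv \cite{GL} proved that the solutions constructed there are nondegenerate and locally unique. For general $N$ the closest work is \cite{DWZ2}. It gives sufficient conditions in the unit ball when $\Delta^iV(0)$ is the first nonzero iterated Laplacian and all derivatives of $V$ of orders $1,\dots,i$ vanish at $0$. For odd $N$ it also produces non-simple blow-up with potentials depending on $k$. With a fixed potential, non-simple blow-up was known for the special class of \cite{DWZns}.

We give a necessary and sufficient condition for every $N$ and every $\Omega$, without such vanishing assumptions. To state it we need a coordinate adapted to $V$ and $\Omega$. Let $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y)$ be the Green function of $\Omega$, let $\partial=\frac12(\partial_{x_1}-{\rm i}\partial_{x_2})$, and set
$$K=Ve^{8\pi nH(\cdot,0)},\qquad K_j=\frac{\partial^jK(0)}{j!\,K(0)},\qquad Q=K_n,\qquad \Pi(x)=\sum_{j=0}^NK_jx^j .$$
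Near the origin define the holomorphic coordinate $\zeta=x+O(x^2)$ and the function $h$ by
\beq\label{zeta}
\zeta=x\Big(\sum_{j=0}^N\frac{n}{n-j}K_jx^j\Big)^{-1/n},\qquad h(\zeta)=\log\frac{K(x)}{K(0)|\Pi(x)|^2}.
\eeq
Modulo $\bar x$ and $x^{n+1}$, the Taylor expansion of $e^h$ is $(\Pi+Qx^n)/\Pi\equiv1+Qx^n$. Therefore
\beq\label{taylor}
h(\zeta)=2\Re(Q\zeta^n)+\sum_{p,q\ge1,\ p+q\le n}h_{pq}\zeta^p\bar\zeta^q+O(|\zeta|^{n+1}).
\eeq
The $h_{pq}$ are just the mixed Taylor coefficients of $\log V$ in the coordinate $\zeta$. In particular $h_{11}=\frac14\Delta\log V(0)$. Let
$$m=\min\big(\{n\}\cup\{p+q:h_{pq}\ne0\}\big),\qquad d=\min\big(\{n,2m\}\cup\{2j:h_{jj}\neq0\}\big),$$
so that $2\le m\le d\le n$, and put
$$a=\begin{cases}h_{\frac d2\frac d2}&d\hbox{ even},\\0&d\hbox{ odd},\end{cases}\qquad
P(z)=\begin{cases}\sum_{p+q=m}h_{pq}z^p\bar z^q&d=2m,\\0&d<2m,\end{cases}\qquad
Q_*=\begin{cases}Q&d=n,\\0&d<n.\end{cases}$$

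Write $\rho_{b,t}=|z|^{2N}e^{U_{b,t}}$ and $\av f_{b,t}=\frac1{8\pi n}\int_\C f\rho_{b,t}$. With $\omega=e^{2\pi{\rm i}/n}$, call a function $f$ \emph{twisted} if $\sum_{j=0}^Nf(\omega^jz)\equiv0$. The polynomial $P$ is twisted, and so $-\Delta\varphi=\rho_{b,t}(\varphi+P)$ has exactly one bounded twisted solution $\varphi_{b,t}$ (Lemma \ref{lin}). We define
$$\mathcal F(b,t)=\big\langle a|z|^d+\tfrac12P(P+\varphi_{b,t})\big\rangle_{b,t},\qquad E(b)=\mathcal F(b,1)+2\Re(Q_*b),$$
and $F(s)=\mathcal F(s,1)$ for $s\in\R$. The threshold is
$$\Lambda=\begin{cases}+\infty&\hbox{if }d<n,\\ \frac12|a|&\hbox{if }d=n<2m,\\ \frac12\sup_\R|F'|&\hbox{if }d=n=2m.\end{cases}$$
The third case arises only for odd $N\ge5$. We have no closed formula for $\Lambda$ there, but we prove that $0<\Lambda<\infty$.

\begin{thm}\label{main}
Let $N\ge1$ and assume \eqref{hyp}. If $|Q|\ne\Lambda$, then a blow-up sequence exists if and only if
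$$|Q|<\Lambda .$$
In that case \eqref{eq} has a solution $v_\la$ for every small $\la>0$, and $v_\la$ blows up simply as $\la\to0^+$.
\end{thm}

The necessity follows from a description of all blow-up sequences. Let
\beq\label{Finf}
F_\infty=a+\sum_{p+q=m,\ p\neq q}\frac{pq\,|h_{pq}|^2}{|p-q|\,(n-|p-q|)}\quad\hbox{if }d=2m,\qquad F_\infty=a\quad\hbox{if }d<2m .
\eeq

\begin{thm}\label{prof}
Assume \eqref{hyp}. Every blow-up sequence has a subsequence for which one of the following holds.
\begin{itemize}
\item[(I)] The blow-up is simple, with profile $U_{\xi,1}$, and $\nabla E(\xi)=0$.
\item[(II)] The blow-up is non-simple, and $F_\infty+2Q_*b_*=0$.
\end{itemize}
\end{thm}

At second order these theorems take the following form.

\begin{cor}\label{second}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] Let $N=1$. If $4|\partial^2K(0)|<K(0)|\Delta\log V(0)|$, then blow-up sequences exist, and they are all simple and have the same profile. If $4|\partial^2K(0)|>K(0)|\Delta\log V(0)|$, there are none.
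\item[(b)] Let $N\ge2$. If $\Delta\log V(0)\neq0$, then blow-up sequences exist, and they are all simple with the radial profile $U_{0,1}$.
\end{itemize}
\end{cor}

In the setting of Theorem \ref{old}, let $\gamma_1,\gamma_2$ be the eigenvalues of $D^2V(0)$. Then $|Q|=\frac18|\gamma_1-\gamma_2|$ and $\Lambda=\frac18|\gamma_1+\gamma_2|$. So $|Q|\neq\Lambda$ is the nondegeneracy assumption, and $|Q|<\Lambda$ means $\gamma_1\gamma_2>0$. The next theorem shows that no criterion of order $N+1$ can cover the whole equality case.

\begin{thm}\label{border}
Let $\Omega=B_1$.
\begin{itemize}
\item[(a)] Let $N$ be odd and $V_\kappa=\exp(\Re x^n-|x|^n+\kappa|x|^{2n})$, so that $Q=\Lambda=\frac12$. For $\kappa=0$ blow-up sequences exist, and all are non-simple. For $\kappa>2$ there are none.
\item[(b)] Let $N\ge2$. The potentials $1$ and $\exp(|x|^2\Re x^n)$ both have $Q=\Lambda=0$. The first admits a blow-up sequence and the second does not.
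\end{itemize}
\end{thm}

\begin{rmk}
The hypotheses of \cite[Theorems 1.2 and 1.3]{DWZ2} with $2i\le n$ imply $d=2i$ and $P=0$. Theorem \ref{main} contains these existence statements, and it shows that the inequality required in \cite[Theorem 1.3]{DWZ2} is necessary, up to equality. The results of \cite{DWZ2} with $2i>n$ belong to the case $Q=\Lambda=0$, and we do not recover them.

Theorem \ref{main} also gives blow-up whenever $2m<n$, even if every $h_{jj}$ is zero. For example, let $V$ be smooth and let $\Delta\log V$ vanish at $0$ to finite order $\nu\geq0$. Then blow-up occurs in every domain for every $N\ge2\nu+4$.
\end{rmk}

\begin{rmk}
In \cite{DWZ,DWZ2} the condition $\nabla V(0)=0$ is described as necessary for blow-up. Corollary \ref{second}, applied to $V=|1+\frac x2|^2e^{|x|^2}$ in $B_1$, shows that it is not. The condition is in fact not conformally invariant. For $\zeta=x/(1+x)$, the functions $U_{b,t}(\zeta)+\log(|\zeta/x|^{2N}|\zeta'|^2)$ solve $-\Delta u=|x|^{2N}e^u$ in $B_{1/2}$. As $b,t\to0$ they blow up, non-simply if $t=o(|b|)$, and up to constants they converge to $-4n\log|x|+2N\log|1+x|$. The harmonic part has nonzero gradient at $0$, which also appears to conflict with \cite[Theorem B]{DWZvan} as stated.

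For $N=1$ the potential $V_0=e^{-2x_2^2}$ admits non-simple blow-up although $\Delta V_0(0)=-4$. That the Laplacian vanishing theorem needs an extra hypothesis when $N=1$ was already noted in \cite{DWZ2}, using potentials that depend on $k$. No vanishing theorem is used in this paper.
\end{rmk}

The necessary condition rests on a hierarchy of Pohozaev identities with singular vector fields, which extends the identities of \cite{DWZ}. In the non-simple case they must be evaluated with an error that does not depend on the height of the peaks. For this we use the second order linear equation satisfied by $e^{-u/2}$. This equation is classical for constant coefficients and underlies, for instance, the classification in \cite{LWY}; here it yields a stability estimate.

The sufficient condition is proved by a Lyapunov--Schmidt reduction, as in \cite{DWZ,DWZ2}, but in the coordinate $\zeta$. For harmonic $\log V$, a change of variable and an obstruction of the same kind as $\zeta$ and $Q$ appear in \cite{DEM1}. The main new point in the construction is that the term of $\mathcal F$ which is quadratic in $P$ can never be cancelled by the linear one.

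Section 2 contains the linear theory and the expansion of the error. Section 3 proves the necessary condition and Section 4 the sufficient one. Theorem \ref{border} is proved in Section 5, and the function $F$ is analysed in Section 6.

\medskip
\noindent{\bf NOTATION.} The letters $C,c$ denote positive constants independent of the small parameters. We drop the index $k$ and pass to subsequences freely. Subscripts $z,\bar z,w,\bar w$ denote complex derivatives, while $dx,d\zeta,dz,dw$ denote area elements.

\section{The Normal Coordinate and the Linearized Operator}

\subsection{The equation in the normal coordinate}
Fix $R>0$ such that $\zeta$ maps a neighbourhood of $0$ in $\Omega$, on which $\Pi\ne0$, conformally onto $B_{4R}$. We identify these two sets. Let $0\le\chi\le1$ be a smooth radial function of $\zeta$, equal to $1$ on $B_R$ and supported in $B_{2R}$. Put $\Omega_R=\overline\Omega\setminus\{|\zeta|<R\}$ and $v_\infty=8\pi nG(\cdot,0)$. Differentiating $\zeta^{-n}$ gives $\zeta^{-n-1}\zeta'=x^{-n-1}\Pi$, and hence
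$$V|x|^{2N}e^{v_\infty}dx=K|x|^{-2n-2}dx=K(0)e^{h}|\zeta|^{-2n-2}d\zeta .$$

Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be measures with bounded densities, supported in $\{|\zeta|\le2R\}$ and in $\Omega_R$ respectively. Let $v$ be the Green potential of their sum. The function $\hat H(\zeta,\tilde\zeta)=G(x,\tilde x)+\frac1{2\pi}\log|\zeta-\tilde\zeta|$ is harmonic in each variable, so
\beq\label{Theta}
\Theta(\zeta)=\int\hat H(\zeta,\cdot)\,d\mu_{\rm in}-8\pi n\hat H(\zeta,0)+\int G(x,\cdot)\,d\mu_{\rm out}
\eeq
belongs to $C^1(\overline B_{2R})$ and is harmonic in $B_R$. Given $r>0$, write
$$\zeta=rz,\qquad \chi_r(z)=\chi(rz),\qquad \e=r^m,$$
and let $\sigma(z)$ be the density of $\mu_{\rm in}$ in the variable $z$. Since
$$v-v_\infty=4n\log|\zeta|+\Theta(\zeta)-\frac1{2\pi}\int\log|\zeta-\cdot|\,d\mu_{\rm in},$$
we have, for every $\la>0$,
\beq\label{change}
\chi\la V|x|^{2N}e^vdx=\chi_r|z|^{2N}e^{g+u}dz,\qquad g(z)=h(rz)+\Theta(rz)-\Theta(0),
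\eeq
where
\beq\label{u}
u(z)=\log\big(\la K(0)r^{2n}\big)+\Theta(0)-\frac1{2\pi}\int_\C\log|r(z-z')|\,\sigma(z')\,dz' .
\eeq

\subsection{Analysis of the linearized operator}
Let $\rho=\rho_{b,1}$, and let $Z_0,Z_1,Z_2$ be the derivatives of $U_{b,t}$ with respect to $t,b_1,b_2$ at $t=1$. They are invariant under $z\mapsto\omega z$ and orthogonal in $L^2(\rho\,dz)$. At infinity $Z_0\to2$ and $Z_1,Z_2=O(|z|^{-n})$. By \cite{DEM2}, they span the bounded solutions of $\Delta Z+\rho Z=0$. We use the norms
$$\|\phi\|=\sup_\C\frac{|\phi(z)|}{\log(2+|z|)},\qquad\|f\|_*=\sup_\C(1+|z|)^3|f(z)| .$$

\begin{lemma}\label{lin}
If $\|f\|_*<\infty$, there is a unique $(\phi,c_1,c_2)$ with $\|\phi\|<\infty$ such that
$$-\Delta\phi-\rho\phi=f-\rho(c_1Z_1+c_2Z_2),\qquad\int\rho Z_j\phi=0\quad(j=0,1,2).$$
One has $c_j=\int fZ_j/\int\rho Z_j^2$. The operator $\mathcal S_b:f\mapsto\phi$ is bounded and depends real-analytically on $b$. If $f$ is twisted, then $\mathcal S_bf$ is the unique bounded twisted solution of $-\Delta\phi-\rho\phi=f$.
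\end{lemma}

\begin{proof}
Under stereographic projection, $f\,dz$ has a density in $L^{3/2}(\mathbb S^2)$. By Liouville's theorem, any $\phi$ with $\|\phi\|+\|\Delta\phi\|_*<\infty$ has the form $c_0L+\phi_0$, where $L=\log(1+|z|^2)$ and $\phi_0\in W^{2,3/2}(\mathbb S^2)$. Green's formula gives $\int Z_0(\Delta+\rho)L=8\pi$ and $\int Z_j(\Delta+\rho)L=0$ for $j=1,2$. Testing with $Z_0,Z_1,Z_2$ therefore determines $c_0,c_1,c_2$. The Fredholm alternative on $\mathbb S^2$ and the orthogonality conditions then determine $\phi_0$.

We have thus inverted an operator between fixed Banach spaces which is analytic in $b$, so the inverse is analytic. If $f$ is twisted, then $c_0=c_1=c_2=0$, and $\phi$ is twisted by uniqueness. Twisted functions satisfy the orthogonality conditions automatically.
\end{proof}

In particular $\varphi_{b,1}=\mathcal S_b(\rho P)$, and $\varphi_{b,t}$ is obtained by scaling. The derivative $\varphi'=\partial_{b_j}\varphi_{b,1}$ solves $-\Delta\varphi'-\rho\varphi'=\rho Z_j(P+\varphi_{b,1})$. Testing with $\varphi_{b,1}$ gives $\av{P\varphi'}_{b,1}=\av{Z_j\varphi_{b,1}(P+\varphi_{b,1})}_{b,1}$. Since $\av{z^n}_{b,1}=b$, we obtain
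\beq\label{gradE}
\partial_{b_j}E(b)=\big\langle Z_j\big(a|z|^d+2\Re(Q_*z^n)+\tfrac12(P+\varphi_{b,1})^2\big)\big\rangle_{b,1},\qquad j=1,2 .
\eeq
The following properties are proved in Section 6.

\begin{lemma}\label{Flemma}
The function $F$ is even and real-analytic, $\mathcal F(b,1)=F(|b|)$, and $s^{-d/n}F(s)\to F_\infty$ as $s\to+\infty$. Moreover:
\begin{itemize}
\item[(a)] If $P=0$ and $a\ne0$, then $F'(s)\ne0$ for $s\neq0$. If in addition $d=n$, then $F'/a$ is an increasing bijection of $\R$ onto $(-1,1)$.
\item[(b)] If $P\ne0$, then $F$ is not constant.
\end{itemize}
\end{lemma}

It follows that $\Lambda=\frac12\sup|F'|$ whenever $d=n$. If $d<n$, then $a\neq0$ or $P\ne0$, so $F$ is not constant.

\subsection{Estimate of the error term}

\begin{lemma}\label{error}
Let $b$ vary in a compact set and let $r\to0$. Let $\Theta\in C^1(\overline B_{2R})$ be harmonic in $B_R$, define $g$ by \eqref{change}, and set
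\beq\label{f}
f=\rho\,(\chi_re^{g+\phi}-1-\phi).
\eeq
\begin{itemize}
\item[(a)] If $\|\Theta\|_{C^1}\le\e/r$ and $\|\phi\|\le\frac14$, then $\|f\|_*\le C(\e+\|\phi\|^2)$.
\item[(b)] If $\|\Theta\|_{C^1}+\|\phi\|=O(\e)$ and $\phi=\mathcal S_bf$, then, uniformly in $b$,
$$\int fZ_j=8\pi n\,r^d\big(\partial_{b_j}E(b)+o(1)\big),\qquad j=1,2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
On the support of $\chi_r$ we have $|g|\le C\e(1+|z|)^m\le C$. Hence $|\chi_re^g-1|\le C\e(1+|z|)^m$ in all of $\C$. Also $e^{|\phi|}\le(2+|z|)^{1/4}$. Therefore
\beq\label{fbound}
|f|\le C(\e+\|\phi\|^2)(1+|z|)^{m-2n-\frac74},
\eeq
and (a) follows because $m-2n\le-2$.

In (b), the region $|z|>R/r$ contributes $O(r^{3n-1})=o(r^d)$. For $|z|\le R/r$ the function $g+\phi$ is bounded, and
$$f=\rho g+\rho\,(e^{g+\phi}-1-g-\phi).$$
To treat $\rho g$, expand $h$ to order $d$ and $\Theta$ to order $n-1$. Twisted monomials integrate to zero against $\rho Z_j$ over discs centred at $0$. What remains of $g$ is
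$$r^d\big(a|z|^d+2\Re(Q_*z^n)\big)+O\big(r^{d+1}|z|^{d+1}+\e r^n|z|^n\big).$$
As $\rho|Z_j|\le C(1+|z|)^{-3n-2}$, the remainder contributes $o(r^d)$.

The second part of $f$ is bounded by $C\e^2\rho(1+|z|)^{2m}$ and contributes $O(\e^2)$. This is $o(r^d)$ if $d<2m$. If $d=2m$, then $g/\e\to P$ locally uniformly, so \eqref{fbound} gives $\|f/\e-\rho P\|_*\to0$. Hence $\|\phi/\e-\varphi_{b,1}\|\to0$. By dominated convergence the contribution is $\frac{\e^2}2\int\rho Z_j(P+\varphi_{b,1})^2+o(\e^2)$. Comparison with \eqref{gradE} proves (b).
\end{proof}

\section{Proof of Theorem \ref{main} Part I: Necessary Condition for Blow-Up}

We use the following concentration and quantization theorem.

\begin{prop}[\cite{BM,Li,BT1}]\label{cc}
Let $-\Delta u_k=|z|^{2N}W_ke^{u_k}$ in a planar domain, where $W_k>0$, the functions $W_k$, $1/W_k$, $\nabla W_k$ are locally uniformly bounded, and the right-hand sides are bounded in $L^1$. Suppose that $u_k$ is not locally uniformly bounded above. Then, along a subsequence, $u_k\to-\infty$ locally uniformly outside a finite set $S\ne\emptyset$, and the right-hand sides converge to $\sum_{p\in S}m_p\delta_p$ with $m_p\ge4\pi$. If the oscillation of $u_k$ is locally bounded outside $S$, then $m_p=8\pi$ for $p\neq0$, and $m_p=8\pi n$ for $p=0$.
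\end{prop}

Throughout this section $v$ is a blow-up sequence and $d\mu=\la V|x|^{2N}e^vdx$. Since $v\ge0$, the proposition applied to $v+\log\la$ gives $\mu\rightharpoonup8\pi n\delta_0$. We take $\mu_{\rm in}=\chi\mu$ and $\mu_{\rm out}=(1-\chi)\mu$. The density of $\mu_{\rm out}$ is $O(\la)$, and $\Theta$ is bounded in $C^1$. Choose $r\to0$ so that
\beq\label{scale}
\int_{|z|>1}\sigma\,dz=1 .
\eeq
By \eqref{change} and \eqref{u},
\beq\label{plane}
-\Delta u=\sigma=\chi_r|z|^{2N}e^{g+u}\ \hbox{ in }\C,\qquad u_z=-\frac1{4\pi}\int\frac{\sigma(z')}{z-z'}\,dz' .
\eeq
We write $\av\psi=\frac1{8\pi n}\int\psi\sigma$ and $M_j=\av{z^j}$ for $j\ge1-2n$.

\subsection{Pohozaev-type identities}

\begin{prop}
For $0\le j\le N$,
\beq\label{P+}
(n+j)M_j-n\sum_{i=0}^jM_iM_{j-i}+\av{z^{1+j}g_z}=O(\la r^{-j}).
\eeq
For $1\le j\le2n-1$,
\beq\label{P-}
(n-j)M_{-j}+n\sum_{i=1}^{j-1}M_{-i}M_{i-j}+\av{z^{1-j}g_z}=O(\la r^j).
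\eeq
\end{prop}

\begin{proof}
Let $X=z^{1\pm j}$. The function $X\sigma$ is bounded, has compact support and belongs to $W^{1,1}$. So $\int(X\sigma)_z=0$, that is,
$$\int\Big(X'+\frac NzX+Xg_z+Xu_z\Big)\sigma=-\int X(\chi_r)_z|z|^{2N}e^{g+u}.$$
The right-hand side is $O(\la r^{\mp j})$, since $v$ is bounded on $\Omega_R$. By \eqref{plane} and symmetrization,
$$\int Xu_z\sigma=-\frac1{8\pi}\iint\frac{X(z)-X(z')}{z-z'}\sigma(z)\sigma(z')\,dz\,dz' .$$
Expanding the difference quotient gives both identities.
\end{proof}

\subsection{Uniform behaviour of blowing up solutions}

\begin{prop}\label{decay}
We have $\la=O(r^{2n-1/4})$ and
\beq\label{dec}
e^{u(z)}\le C|z|^{\frac14-4n}\max_{\partial B_2}e^u\le C|z|^{\frac14-4n}\qquad\hbox{for }|z|\ge2 .
\eeq
Moreover $M_0-1$, $M_1,\dots,M_N$ and $\|\Theta\|_{C^1}$ are $O(\e)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{cc} to $u(sz)+2n\log s$ on $1<|z|<4$, for $1\le s\le R/(4r)$. The mass there is at most $1$, so $|z|^{2n}e^u\le C$ for $\frac32\le|z|\le R/(2r)$. For larger $|z|$ we have $|z|^2\sigma=O(\la)$. It follows from \eqref{plane} that $|\nabla u|\le C/|z|$ for $|z|\ge2$, so $u$ has bounded oscillation on the corresponding circles. By \eqref{scale}, its circular mean $u^*$ satisfies
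$$s\,\frac{du^*}{ds}=-\frac1{2\pi}\int_{B_s}\sigma\le-4n+\frac14\qquad(s\ge1).$$
This proves \eqref{dec}. On $|z|=R/r$ we have $|z|^2\sigma\ge c\la$, because $v\ge0$. This gives the bound on $\la$.

By \eqref{dec}, $\av{|z|^j}\le C$ for $0\le j\le2n-1$. Let $\theta=\|\Theta\|_{C^1}$. Then $|g_z|\le C\e|z|^{m-1}+r\theta$, so $\av{z^{1+j}g_z}=O(\e+r\theta)$ for $0\le j\le N$. As $M_0\to1$, identity \eqref{P+} shows inductively that $M_0-1,M_1,\dots,M_N$ are $O(\e+r\theta)$. Expanding the harmonic function $\hat H(\zeta,\cdot)$ in \eqref{Theta}, we find
$$\theta\le C\Big(|M_0-1|+\sum_{j=1}^Nr^j|M_j|+r^n+\la\Big)\le C(\e+r\theta).$$
Hence $\theta=O(\e)$.
\end{proof}

Consequently $g=O(\e)$ in $C^3_{\rm loc}(\C)$. On the support of $\chi_r$ we have $|g_z|\le C\e(1+|z|)^{m-1}$ and
\beq\label{gz}
g_z=nQr^nz^N+\sum ph_{pq}r^{p+q}z^{p-1}\bar z^q+\sum_{j=1}^N\theta_jz^{j-1}+O\big(r^{n+1}|z|^N(1+|z|)\big),
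\eeq
with constants $\theta_j=O(\e r^j)$ coming from $\Theta$.

\medskip
\noindent{\bf I CASE: $u$ is bounded above.} By \eqref{u} and \eqref{dec}, $u$ is a constant plus a sequence that is compact in $C^1_{\rm loc}$. The constant is bounded below, since the mass tends to $8\pi n$. So $u\to U_{b,t}$ locally, for some $b\in\C$ and $t>0$. By \eqref{dec} we get $\|\sigma-\rho_{b,t}\|_*\to0$, and then $\|u-U_{b,t}\|\to0$ by \eqref{u}. Since $|z|^2\sigma$ is bounded, the blow-up is simple.

\medskip
\noindent{\bf II CASE: $\max u\to\infty$.} Proposition \ref{cc} applies, with the oscillation bound supplied by \eqref{plane}. By \eqref{dec} the masses $m_p$ add up to $8\pi n$, and by \eqref{scale} the set $S$ meets the unit circle. So $0\notin S$ and $S$ has $n$ points. Their power sums of orders $1,\dots,N$ vanish, because $M_1,\dots,M_N\to0$. Hence $S=\{z^n=b_*\}$ with $|b_*|=1$, and the blow-up is non-simple.

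In this case we rotate $\zeta$ so that $b_*=1$. The rotation replaces $Q$ by $Qb_*$ and does not change $a$ or $|h_{pq}|$. Put
$$D=\{|w-1|<\tfrac12\},\qquad\mathcal U=\{|z^n-1|\ge\tfrac12\},\qquad A=\{\tfrac12<|z|<2\},$$
and let $z_j(w)=\omega^jw^{1/n}$ be the branches of the $n$-th root on $D$. By \eqref{dec},
\beq\label{small}
\sigma\le o(1)\,|z|^{2N}(1+|z|)^{\frac14-4n}\qquad\hbox{on }\mathcal U .
\eeq
So $\av\psi\to\frac1n\sum_j\psi(\omega^j)$ whenever $\psi$ is continuous on $\C\setminus\{0\}$ and $|\psi|\le C(|z|^{1-2n}+|z|^{2n-1})$.

\subsection{Approximate symmetry of non-simple blow-up}
We begin with two elementary estimates. On $A$ we use $w=z^n$ as a local coordinate, so that
\beq\label{ww}
\eta_{ww}=n^{-2}z^{-2N}\big(\eta_{zz}-Nz^{-1}\eta_z\big).
\eeq

\begin{lemma}\label{elem}
{\rm(a)} For every $\eta\in W^{3,4}(A;\C)$ there is $Y\in\operatorname{span}\{1,w,\bar w,|w|^2\}$, real if $\eta$ is real, such that
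$$\|\eta-Y\|_{C^2(\overline A)}\le C\big(\|\eta_{ww}\|_{W^{1,4}(A)}+\|\eta_{\bar w\bar w}\|_{W^{1,4}(A)}\big).$$
{\rm(b)} Every bounded $\psi\in C^2(\mathcal U)$ satisfies
$$\sup_{\mathcal U}|\psi|\le\sup_{\partial\mathcal U}|\psi|+C\sup_{\mathcal U}(1+|z|)^3|\Delta\psi| .$$
\end{lemma}

\begin{proof}
(a) Every third derivative of $\eta$ in $w,\bar w$ is a first derivative of $\eta_{ww}$ or of $\eta_{\bar w\bar w}$. Hence the right-hand side controls the $L^4$ norms of the gradients of the single-valued functions
$$\eta_0=\eta_{w\bar w},\quad\eta_1=\eta_w-\bar w\eta_0,\quad\eta_2=\eta_{\bar w}-w\eta_0,\quad\eta_3=\eta-|w|^2\eta_0-w\eta_1-\bar w\eta_2 .$$
By Morrey's inequality it controls their oscillations. Take their mean values as the coefficients of $|w|^2,w,\bar w,1$ in $Y$.

(b) Regard $\mathcal U\cup\{\infty\}$ as a smooth region of $\mathbb S^2$. The point $\infty$ is removable, and we apply the maximum principle and the Dirichlet estimate with data in $L^{3/2}$.
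\end{proof}

The errors in the next proposition do not involve the width $t$ of the peaks.

\begin{prop}\label{stab}
In the second case there are $t\to0$ and points $b_j\to1$, with $b_j-b_0=O(\e)$, such that
\beq\label{peak}
\sigma=(1+O(\e))\,\rho_{b_j,t}\quad\hbox{on }z_j(D),\qquad j=0,\dots,N .
\eeq
Moreover
\beq\label{outer}
|\sigma(\omega z)-\sigma(z)|\le o(\e)\,|z|^{2N}(1+|z|)^{\frac14-3n}\quad\hbox{on }\mathcal U .
\eeq
\end{prop}

\begin{proof}
\emph{Step 1.} The function $T_0=z(u_{zz}-\frac12u_z^2)-Nu_z$ tends to zero at infinity, and by \eqref{plane}
$$(T_0)_{\bar z}=-\tfrac14z|z|^{2N}e^u(\chi_re^g)_z .$$
The right-hand side is $O(\e)$ in $L^1(\C)$, and it is $O(\e)$ uniformly on compact subsets of $\C\setminus S$. By the Cauchy--Pompeiu formula, $T_0=O(\e)$ on the boundary of $A'=\{\frac14<|z|<4\}$.

Now let $W=u+g$ and $T=W_{zz}-\frac12W_z^2-\frac NzW_z$. Then $T=T_0/z+O(\e)=O(\e)$ on $\partial A'$. In $A'$ we have $-\Delta W=|z|^{2N}e^W-\Delta g$, and therefore
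\beq\label{Tbar}
T_{\bar z}=g_{zz\bar z}-\big(W_z+N/z\big)g_{z\bar z}.
\eeq
By \eqref{plane}, $\nabla W$ is bounded in $L^{4/3}(A')$. The Cauchy--Pompeiu formula and the Hardy--Littlewood--Sobolev inequality give $T=O(\e)$ in $L^4_{\rm loc}(A')$.

\emph{Step 2.} Let $y=e^{-(W-W(4))/2}$. This function is bounded in $A'$, since $u$ is superharmonic and has bounded oscillation on $|z|=4$. It satisfies
$$y_{zz}-Nz^{-1}y_z=-\tfrac12Ty .$$
The operator on the left is elliptic. Hence $y$ is bounded in $W^{2,4}_{\rm loc}(A')$, and so in $C^1_{\rm loc}(A')$. By \eqref{Tbar},
$$(Ty)_{\bar z}=\big(g_{zz\bar z}-Nz^{-1}g_{z\bar z}\big)y+2g_{z\bar z}y_z+Ty_{\bar z}=O(\e)\quad\hbox{in }L^4_{\rm loc}(A').$$
Thus $Ty=O(\e)$ in $W^{1,4}(A)$. Since $y$ is real, \eqref{ww} and Lemma \ref{elem}(a) give $y=Y+O(\e)$ in $C^2(\overline A)$. Away from $S$, $y$ converges to a positive multiple of $|w-1|^2$. So $Y=\alpha|w-b'|^2+o(1)$, where the last term is a constant, $b'\to1$, and $\alpha$ has a positive limit.

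\emph{Step 3.} The function $y_j=y\circ z_j$ is uniformly convex on $D$. Its minimum point satisfies $b_j=b'+O(\e)$, and by Taylor's formula
$$y_j(w)=y_j(b_j)+\alpha(1+O(\e))|w-b_j|^2 .$$
In terms of $y$, the equation for $W$ reads
$$8\big(yy_{w\bar w}-|y_w|^2\big)=n^{-2}e^{W(4)}-4g_{w\bar w}y^2 .$$
Define $t\to0$ by $e^{W(4)}=8n^2\alpha^2t^2$. Evaluating at $b_j$, we get $y_j(b_j)=\alpha t^2(1+O(\e))$. Hence $y_j=\alpha(1+O(\e))(t^2+|w-b_j|^2)$. Since $\sigma=|z|^{2N}e^{W(4)}y^{-2}$, this is \eqref{peak}.

Finally, $\psi(z)=u(\omega z)-u(z)$ is bounded, and it is $O(\e)$ on $\partial\mathcal U$ by Step 2. Moreover
$$|\Delta\psi|=|\sigma(\omega z)-\sigma(z)|\le\big(\sigma(\omega z)+\sigma(z)\big)\big(|\psi|+C\e(1+|z|)^m\big).$$
By \eqref{small} and Lemma \ref{elem}(b), $\sup_{\mathcal U}|\psi|\le C\e+o(1)\sup_{\mathcal U}|\psi|$. So $\psi=O(\e)$ on $\mathcal U$, and the last display gives \eqref{outer}.
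\end{proof}

For $1\le l\le N$, let $\mathcal T_l$ be the space of $\psi\in C^1(\C\setminus\{0\})$ such that $\psi(\omega z)=\omega^{-l}\psi(z)$ and $|\psi|\le C(1+|z|^{1-2n})$.

\begin{lemma}\label{twist}
In the second case, $\av\psi=O(\e)$ for every $\psi\in\mathcal T_l$. If $\psi(1)=0$ and $\nabla\psi(1)=0$, then $\av\psi=o(\e)$.
\end{lemma}

\begin{proof}
We have $(\omega^l-1)\int\psi\sigma=\int\psi(z)\big(\sigma(\omega z)-\sigma(z)\big)dz$. By \eqref{outer}, the set $\mathcal U$ contributes $o(\e)$. By \eqref{peak}, the set $z_j(D)$ contributes
$$O(\e)\big(|\psi(1)|+o(1)\big)+I_j(b_{j+1})-I_j(b_j),\qquad I_j(b)=\int_D\frac{8t^2\,\psi(z_j(w))}{(t^2+|w-b|^2)^2}\,dw,$$
where $b_n=b_0$. Integration by parts shows that $\nabla I_j(b)\to8\pi\nabla(\psi\circ z_j)(1)$ as $b\to1$ and $t\to0$. Since $b_{j+1}-b_j=O(\e)$, both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{prof} and of the necessary condition}
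Consider the first case. By the inverse function theorem, we can move $(b,t)$ by $o(1)$ so that $\phi=u-U_{b,t}$ is orthogonal in $L^2(\rho_{b,t}dz)$ to the three derivatives of $U_{b,t}$ with respect to its parameters. Indeed, the Jacobian of these conditions converges to minus the Gram matrix of those derivatives. Replacing $r$ by $rt^{1/n}$, we may assume that $t=1$ and $b\to\xi$.

Then $\|\phi\|\to0$ and $-\Delta\phi-\rho\phi=f$, with $f$ as in \eqref{f}. By Lemma \ref{lin}, $\phi=\mathcal S_bf$ and $\int fZ_1=\int fZ_2=0$. Lemma \ref{error}(a) gives $\|\phi\|=O(\e)$, and Lemma \ref{error}(b) gives $\nabla E(\xi)=0$.

Now consider the second case, with $b_*=1$. Insert \eqref{gz} into \eqref{P-} with $j=n$. By Lemma \ref{twist}, $M_{-l}=O(\e)$ for $1\le l\le2n-1$, $l\ne n$, and $\av{z^{p-n}\bar z^q}=O(\e)$ for $p\neq q$. On the other hand $\av{z^{p-n}\bar z^p}\to1$. Hence
\beq\label{key}
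\Big(nQ_*+\frac d2a\Big)r^d+\Sigma=o(r^d),
\eeq
where
$$\Sigma=n\sum_{l=1}^NM_{-l}M_{l-n}+\e\sum_{p+q=m,\ p\ne q}ph_{pq}\av{z^{p-n}\bar z^q}=O(\e^2).$$
Note that $nQ_*=dQ_*$. If $d<2m$, we conclude at once that $a+2Q_*=0$.

Let $d=2m$. By Lemma \ref{twist}, along a subsequence $\av\psi/\e$ converges for all $\psi\in\mathcal T_l$, and the limit is a linear function of $\psi(1)$ and $\nabla\psi(1)$. Conjugation exchanges $\mathcal T_l$ and $\mathcal T_{n-l}$, so we can write
$$\av\psi/\e\longrightarrow s_l\,\psi(1)+e_l\,\psi_z(1)+\bar e_{n-l}\,\psi_{\bar z}(1),\qquad\psi\in\mathcal T_l,$$
for some constants $s_l,e_l$. For both $j=l$ and $j=n+l$,
$$\av{z^{1-j}g_z}/\e\longrightarrow\pi_l:=\sum_{p+q=m,\ p-q\equiv l\ ({\rm mod}\ n)}ph_{pq}.$$
Since $M_{-n}\to1$, identity \eqref{P-} for these two values of $j$ gives
$$(n-l)(s_l-le_l)+\pi_l=0,\qquad-l\big(s_l-(n+l)e_l\big)+2n(s_l-le_l)+\pi_l=0 .$$
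Therefore $s_l=0$ and $e_l=\pi_l/(l(n-l))$. If $p-q\equiv l$, then $z^{p-n}\bar z^q\in\mathcal T_{n-l}$. With $l$ determined in this way by $(p,q)$, we get
$$\frac\Sigma{\e^2}\to n\sum_{l=1}^N\pi_le_{n-l}+\sum_{p,q}ph_{pq}\big((p-n)e_{n-l}+q\bar e_l\big)=\sum_{p,q}ph_{pq}\big(pe_{n-l}+q\bar e_l\big).$$
Since $m\le n/2$, the differences $p-q$ are distinct modulo $n$. So $\pi_l=ph_{pq}$ and $\pi_{n-l}=q\bar h_{pq}$, and the limit equals
$$\sum_{p,q}\frac{2p^2q\,|h_{pq}|^2}{l(n-l)}=m\sum_{p,q}\frac{pq\,|h_{pq}|^2}{l(n-l)}=\frac d2(F_\infty-a).$$
Now \eqref{key} gives $F_\infty+2Q_*=0$. Undoing the rotation proves Theorem \ref{prof}.

Suppose finally that $|Q|>\Lambda$, so that $d=n$. In case (I) we would have $2|Q|=|F'(|\xi|)|\le2\Lambda$. In case (II), Lemma \ref{Flemma} and the mean value theorem would give $2|Q|=|F_\infty|=\lim_{s\to\infty}|F(s)|/s\le2\Lambda$. So there is no blow-up sequence. \qed

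\section{Proof of Theorem \ref{main} Part II: Construction of Bubbling Solutions}

The sufficient condition is a consequence of the following result.

\begin{thm}\label{constr}
Let $\xi$ be an isolated zero of $\nabla E$ with nonzero index. Then \eqref{eq} has a solution $v_\la$ for every small $\la>0$. As $\la\to0^+$ these solutions blow up simply with profile $U_{\xi,1}$, their masses tend to $8\pi n$, and $v_\la\to v_\infty$ locally uniformly in $\overline\Omega\setminus\{0\}$.
\end{thm}

\subsection{The nonlinear problem: a contraction argument}
Fix a small $r$ and a point $b$ in a compact set, and let $\rho=\rho_{b,1}$. There are three unknowns: a continuous function $\phi$ on $\C$, a function $\Theta\in C^1(\overline B_{2R})$ harmonic in $B_R$, and a function $\psi\in C(\Omega_R)$, which will be $v-v_\infty$. We work in the ball
\beq\label{ball}
\|\phi\|+r^{1/4}\big(\|\Theta\|_{C^1}+\|\psi\|_\infty\big)\le r^{-1/4}\e,
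\eeq
with the norm given by the left-hand side.

Given $(\phi,\Theta,\psi)$, define $g$ and $f$ by \eqref{change} and \eqref{f}, and put $\sigma=\chi_r\rho e^{g+\phi}$. Define $\la$ by requiring that the right-hand side of \eqref{u} equal $U_{b,1}+\phi$ at $z=0$. Set
$$d\mu_{\rm in}=\sigma\,dz,\qquad d\mu_{\rm out}=(1-\chi)\la V|x|^{2N}e^{v_\infty+\psi}dx,$$
and let $v$ be the Green potential of their sum. The image $(\hat\phi,\hat\Theta,\hat\psi)$ of our triple consists of $\mathcal S_bf$, the right-hand side of \eqref{Theta}, and $(v-v_\infty)|_{\Omega_R}$.

\begin{prop}\label{fix}
For small $r$ this map has a unique fixed point in the ball \eqref{ball}. The fixed point depends continuously on $(r,b)$, and
$$\|\phi\|+\|\Theta\|_{C^1}+\|\psi\|_\infty=O(\e),\qquad\la K(0)=8n^2r^{2n}(1+o(1)).$$
If $\int fZ_1=\int fZ_2=0$, then $v$ solves \eqref{eq}.
\end{prop}

\begin{proof}
Lemma \ref{error}(a) gives $\|\hat\phi\|\le C\e$. Since $\sigma-\rho=f+\rho\phi$, we also have $\|\sigma-\rho\|_*\le C(\e+\|\phi\|)$. The formula for $\la$ follows, because
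$$\frac1{2\pi}\int\log|z-z'|\,\rho(z')\,dz'=2\log(1+|z^n-b|^2).$$
Moreover $\sigma\le C\rho$, so outside $\{|\zeta|<R/2\}$ both measures have density $O(r^{2n})$ with respect to $dx$.

On $\{|\zeta|<R/2\}$, the kernels defining $\hat\Theta$ and $\hat\psi$ are harmonic in the integration variable, with bounded derivatives. The moments $\int z^j\rho$ over centred discs vanish for $1\le j\le N$. Hence
$$\|\hat\Theta\|_{C^1}+\|\hat\psi\|_\infty\le C\big(\|\sigma-\rho\|_{L^1}+r^n\big)\le C(\e+\|\phi\|).$$
So the ball is mapped into itself, and any fixed point satisfies the stated bounds.

Denote by $\delta$ the difference between the quantities attached to two triples. We have $|\delta g|\le Cr|z|\,\|\delta\Theta\|_{C^1}$, and therefore
\begin{align*}
|\delta\sigma|&\le C\chi_r\rho\,(1+|z|)\big(\|\delta\phi\|+r\|\delta\Theta\|_{C^1}\big),\\
|\delta\log\la|&\le C\big(|\log r|\,\|\delta\phi\|+\|\delta\Theta\|_{C^1}\big).
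\end{align*}
The derivative of $f$ with respect to $\phi$ is $\rho(\chi_re^{g+\phi}-1)$, which is bounded by $Cr^{-1/4}\e(1+|z|)^{-15/4}$. Using $\la=O(r^{2n})$, we obtain
\begin{align*}
\|\delta\hat\phi\|&\le Cr\big(\|\delta\phi\|+\|\delta\Theta\|_{C^1}\big),\\
\|\delta\hat\Theta\|_{C^1}+\|\delta\hat\psi\|_\infty&\le C\big(\|\delta\phi\|+r\|\delta\Theta\|_{C^1}+r\|\delta\psi\|_\infty\big).
\end{align*}
Thus the map is a contraction with constant $O(r^{1/4})$. It is continuous in $(r,b)$, and so is its fixed point.

If $\int fZ_1=\int fZ_2=0$, then $-\Delta(U_{b,1}+\phi)=\rho+\rho\phi+f=\sigma$. By Liouville's theorem and the choice of $\la$, the function $U_{b,1}+\phi$ equals the function $u$ of \eqref{u}. Then \eqref{change} says that $d\mu_{\rm in}=\chi\la V|x|^{2N}e^vdx$. Since $v=v_\infty+\psi$ on $\Omega_R$, we also have $d\mu_{\rm out}=(1-\chi)\la V|x|^{2N}e^vdx$. So $v$ solves \eqref{eq}.
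\end{proof}

\subsection{Proof of Theorem \ref{constr}}
Write $\la(r,b)$ for the parameter produced by Proposition \ref{fix}. Given a small $\la$, define $r_\la$ by $8n^2r_\la^{2n}=\la K(0)$. Let $b$ vary in a small closed disc around $\xi$, and let $r=sr_\la$ with $\frac12\le s\le2$. By Lemma \ref{error}(b), the continuous map
$$(b,s)\longmapsto\Big(\frac{r^{-d}}{8\pi n}\int fZ_1,\ \frac{r^{-d}}{8\pi n}\int fZ_2,\ \log\frac{\la(r,b)}\la\Big)$$
converges uniformly to $(\nabla E(b),2n\log s)$ as $\la\to0$. The limit has nonzero degree. Hence the map has a zero, which tends to $(\xi,1)$ and yields a solution $v_\la$.

For this solution $\sigma=(1+o(1))\chi_r\rho_{b,1}$ uniformly, and the density of $\mu_{\rm out}$ is $O(\la)$. The remaining assertions follow from this and from Green's representation. \qed

\subsection{Proof of the sufficient condition}
Assume $|Q|<\Lambda$. We must find an isolated zero of $\nabla E$ with nonzero index.

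If $Q_*=0$, then $E(b)=F(|b|)$. The function $F$ is not constant, either because $d<n$ or because $\sup|F'|=2\Lambda>0$. By analyticity $F'$ has a fixed sign on some interval $(0,s_0)$. So $\xi=0$ is an isolated zero of index $1$.

If $Q_*\neq0$, then $d=n$. Writing $b=-se^{{\rm i}\vartheta}\bar Q/|Q|$ with $s\in\R$, we have
$$E=F(s)-2|Q|s\cos\vartheta .$$
The function $F'$ is odd and analytic, and $\sup F'>2|Q|$. So $F'-2|Q|$ changes sign at an isolated zero $s_0\ne0$. The field $(F'(s)-2|Q|\cos\vartheta,\,2|Q|s\sin\vartheta)$ has an isolated zero at $(s_0,0)$. Deforming $\cos\vartheta$ to $1$ shows that its index is $\pm1$. Theorem \ref{constr} now completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{second}]
In both parts $m=d=2$, $P=0$ and $F_\infty=a=\frac14\Delta\log V(0)$. In (a) we have $Q=\partial^2K(0)/(2K(0))$ and $\Lambda=|a|/2$. In (b) we have $d<n$ and $Q_*=0$. The statements on existence follow from Theorem \ref{main}. When $2|Q_*|<|a|$, alternative (II) of Theorem \ref{prof} is impossible, and $E$ has exactly one critical point by Lemma \ref{Flemma}(a). This point is $0$ if $Q_*=0$.
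\end{proof}

\begin{lemma}
If $d=n=2m$, then $0<\Lambda<\infty$.
\end{lemma}

\begin{proof}
Positivity is Lemma \ref{Flemma}(b). Multiplying $V$ by $e^{2\Re(\kappa x^n)}$ adds $\kappa$ to $Q$ and leaves $F$ unchanged, so we may assume that $2|Q|>|F_\infty|$. Suppose that $F'$ is unbounded. Since $F(s)/s\to F_\infty$, the function $F'-2|Q|$ then changes sign at points $s_i$ with $|s_i|\to\infty$. As above, each $s_i$ gives a family of solutions with profile $U_{\xi_i,1}$, where $|\xi_i|=|s_i|$. Since $\max|z|^2\rho_{\xi_i,1}\ge8n^2|\xi_i|^2$, a diagonal choice gives a non-simple blow-up sequence. Theorem \ref{prof} yields $2|Q|=|F_\infty|$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{border}: The Equality Case}

For all the potentials in the theorem we have $\zeta=x$, $h=\log V$, $m=d=n$ and $\e=r^n$. For $V_\kappa$ we have $a=-1$ and $Q=\frac12$. By Lemma \ref{Flemma}(a), $E$ then has no critical point. So by Theorem \ref{prof} every blow-up sequence for $V_\kappa$ is non-simple, with $b_*=1$.

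\subsection{Existence}
For $V=1$, take $v=2\log\frac{1+t^2}{t^2+|x|^{2n}}$ and $\la=8n^2t^2/(1+t^2)^2$, with $t\to0$.

For $V_0$ we use the mean field argument of \cite{CLMP} in the variable $w=x^n$. Let $\tilde V=e^{\Re w-|w|}$ and $0<\varrho<8\pi$. By the Moser--Trudinger inequality, the functional $\frac12\int|\nabla u|^2-\varrho\log\int\tilde Ve^u$ has a minimizer in $H^1_0(B_1)$. It solves $-\Delta u=\tilde\la\tilde Ve^u$, and the measure $d\tilde\mu=\tilde\la\tilde Ve^udw$ has mass $\varrho$. Multiplying the equation by $w\cdot\nabla u$ gives
$$\frac12\int_{\partial B_1}\Big(\frac{\partial u}{\partial\nu}+\frac\varrho{2\pi}\Big)^2+\tilde\la\int_{\partial B_1}\tilde V+\int_{B_1}(|w|-\Re w)\,d\tilde\mu=2\varrho-\frac{\varrho^2}{4\pi}.$$
Let $\varrho\to8\pi$. The three terms on the left are nonnegative, so each tends to zero. Thus $\tilde\la\to0$ and $\int\Re w\,d\tilde\mu=-\int_{\partial B_1}\Re w\,\frac{\partial u}{\partial\nu}\to0$. Consequently $\int|w|\,d\tilde\mu\to0$, so $\tilde\mu\rightharpoonup8\pi\delta_0$ and $\max u\to\infty$.

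For fixed $\delta>0$, the mass of $\tilde\mu$ outside $B_\delta$ tends to zero. The exponential integrability of Green potentials of small measures \cite[Theorem 1]{BM} bounds $e^u$ in $L^2(B_1\setminus B_{2\delta})$. Hence $u$ is bounded on $B_1\setminus B_{3\delta}$. So $v(x)=u(x^n)$, with $\la=n^2\tilde\la$, is a blow-up sequence for $V_0$.

\subsection{Nonexistence}
Suppose that there is a blow-up sequence, and use the notation of Section 3. In both cases of that section $u$ is bounded above near $0$. So \eqref{P-} gives inductively $M_{-j}=O(\e)$ for $1\le j\le N$. In the ball, $\Theta(\zeta)=4n\av{\log|1-r\zeta\bar z|}+O(\la)$ in $C^1$. By Proposition \ref{decay},
$$\big\langle z^{1-n}\partial_z\big(\Theta(rz)\big)\big\rangle=-2n\sum_{j=1}^nr^{2j}\overline M_jM_{j-n}+o(\e^2)=-2n\e^2\overline M_n+o(\e^2).$$
Identity \eqref{P-} with $j=n$ becomes
\beq\label{ballid}
\big\langle z^{1-n}\partial_z\big(h(rz)\big)\big\rangle+n\sum_{j=1}^NM_{-j}M_{j-n}-2n\e^2\overline M_n=o(\e^2).
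\eeq

For $V_\kappa$, the limit of $g_z/\e$ vanishes at the roots of unity. So \eqref{P-} improves to $M_{-j}=o(\e)$ for $1\le j\le N$. Also $M_n\to1$. Thus \eqref{ballid} reads
$$\frac n2\e\big\langle1-|z|^n/z^n\big\rangle+n(\kappa-2)\e^2=o(\e^2).$$
The first term has nonnegative real part, so this is impossible for $\kappa>2$.

For $h=|x|^2\Re x^n$, the first term of \eqref{ballid} is $\frac12r^{n+2}\av{(n+1)|z|^2+z^{1-n}\bar z^{n+1}}$. Its real part is at least $\frac n2r^{n+2}\av{|z|^2}\ge cr^{n+2}$, by \eqref{scale}. The other terms are $O(r^{2n})$, which is a contradiction for $n\ge3$. \qed

\section{Proof of Lemma \ref{Flemma}: The Reduced Function}

Analyticity follows from Lemma \ref{lin}. By scaling, $\mathcal F$ is homogeneous of degree $d/n$ in $(b,t)$. The function
$$\av{|z|^d}_{b,1}=\frac1\pi\int_\C\frac{|w+b|^{d/n}}{(1+|w|^2)^2}\,dw$$
is radial, strictly subharmonic, and asymptotic to $|b|^{d/n}$. So its only critical point is $0$. For $d=n$, its derivative along the real axis is $\frac1\pi\int\frac{\Re(w+s)}{|w+s|}(1+|w|^2)^{-2}dw$, which increases strictly from $-1$ to $1$, as in \cite{DWZ}. This proves the lemma when $P=0$.

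Let $P\ne0$, so that $d=2m\le n$. The monomials of $P$ transform under $z\mapsto\omega z$ by distinct nontrivial characters. Hence
$$\mathcal F=a\av{|z|^{2m}}_{b,t}+\sum_{p+q=m,\ p\ne q}|h_{pq}|^2J_{pq},\qquad J_{pq}(b,t)=\tfrac12\av{\overline P_0(P_0+\varphi)}_{b,t},$$
where $P_0=z^p\bar z^q$ and $\varphi$ is the bounded twisted solution of $-\Delta\varphi=\rho_{b,t}(\varphi+P_0)$. A rotation of $z$ multiplies $P_0$ by a constant of modulus one, so $J_{pq}$ depends only on $|b|$ and $t$. It is real, and $J_{pq}=J_{qp}$.

Let $p>q$, and put
$$\alpha=\frac pn,\qquad\beta=\frac qn,\qquad\gamma=\alpha-\beta,\qquad\delta=\gamma(1-\gamma),\qquad\ell=2t^2\log\frac1t .$$
We claim that, as $t\to0$,
\beq\label{J}
J_{pq}(1,t)=\frac{\alpha\beta}\delta\big(1+(\alpha^2+\beta^2)\ell\big)+O(t^2).
\eeq
In the rest of the proof $\rho=\rho_{1,t}$ and $\av\cdot=\av\cdot_{1,t}$. We write $w^{j/n}$ for $z^j$, and we set $\tau=w-1$ and $y=t^2+|\tau|^2$. Thus $P_0=w^\alpha\bar w^\beta$.

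\medskip
\emph{Step 1: an approximation of $\varphi$.} A direct computation gives
\beq\label{Lop}
(\Delta+\rho)\frac\eta y=\frac\rho{2t^2}\mathcal L\eta,\qquad\mathcal L\eta=y\eta_{w\bar w}-\tau\eta_w-\bar\tau\eta_{\bar w}+\eta .
\eeq
Let $\tilde\varphi=\tilde\eta/y$, where
$$\tilde\eta=\kappa_1\bar\tau w^\gamma+\kappa_2\tau\bar w^{1-\gamma}+\kappa_3t^2w^\gamma,$$
with $\kappa_1=2\alpha/\delta$, $\kappa_2=2\beta/\delta$ and $\kappa_3=-2-\kappa_1\gamma-\kappa_2(1-\gamma)$. As a function of $z$, $\tilde\varphi$ is smooth and bounded, and it has the same character as $P_0$. By \eqref{Lop}, $(\Delta+\rho)\tilde\varphi+\rho P_0=\rho\mathcal R$, where
$$\mathcal R=P_0+\tfrac12\big(\kappa_1\gamma w^{\gamma-1}+\kappa_2(1-\gamma)\bar w^{-\gamma}+\kappa_3(w^\gamma-\gamma\tau w^{\gamma-1})\big).$$
This function does not depend on $t$. The constants were chosen so that $\mathcal R$ and $\nabla\mathcal R$ vanish at $\tau=0$. The difference $\psi=\varphi-\tilde\varphi$ solves $-\Delta\psi=\rho(\psi+\mathcal R)$, and the symmetry of $\Delta+\rho$ gives
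\beq\label{four}
2J_{pq}=\av{|P_0|^2}+\av{P_0\overline{\tilde\varphi}}+\av{\overline{\mathcal R}\tilde\varphi}+\av{\overline{\mathcal R}\psi}.
\eeq

\medskip
\emph{Step 2: the last term is $O(t^2)$.} We linearize the proof of Proposition \ref{stab}. Let $\eta=y\psi$ and $T=\psi_{zz}+(2y_z/y-N/z)\psi_z$. Then
$$\eta_{zz}-Nz^{-1}\eta_z=yT,\qquad(zT)_{\bar z}=-\tfrac14z\rho\mathcal R_z,$$
and $zT$ is smooth and tends to zero at infinity. We have $|z\rho\mathcal R_z|\le Ct^2|\tau|y^{-2}$ outside $\mathcal U$, and $|z\rho\mathcal R_z|\le Ct^2(1+|z|)^{-3}$ on $\mathcal U$. So this function is $O(t^{1/2})$ in $L^{4/3}(\C)$, and hence $zT=O(t^{1/2})$ in $L^4(\C)$. It follows that
$$(yT)_{\bar z}=y_{\bar z}T-\tfrac14y\rho\mathcal R_z=O(t^{1/2})\quad\hbox{in }L^4_{\rm loc}(\C\setminus\{0\}).$$
Therefore $\eta_{ww}=O(t^{1/2})$ in $W^{1,4}(A)$. The same argument applied to $\bar\psi$ bounds $\eta_{\bar w\bar w}$.

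Now apply Lemma \ref{elem}(a). The function $Y$ is invariant under $z\mapsto\omega z$ while $\eta$ is twisted, so averaging gives $Y=O(t^{1/2})$. Thus $\eta=O(t^{1/2})$ in $C^2(\overline A)$. Evaluating $\mathcal L\eta=-2t^2\mathcal R$ at $\tau=0$ shows that $\eta=O(t^2)$ there. Hence, on $D$,
$$\overline{\mathcal R}\eta=O(t^2|\tau|^2)+(\hbox{a homogeneous cubic in }\tau,\bar\tau)+O(t^{1/2}|\tau|^4),$$
and so $\int_Dt^2y^{-3}\overline{\mathcal R}\eta\,dw=O(t^2)$.

On $\mathcal U$ we have $\rho(1+|\mathcal R|)\le Ct^2(1+|z|)^{-3}$. Lemma \ref{elem}(b) then gives $\psi=O(1)$ there, so $\mathcal U$ also contributes $O(t^2)$.

\medskip
\emph{Step 3: the explicit terms.} The set $\mathcal U$ contributes $O(t^2)$ to each of the first three terms of \eqref{four}. For a smooth function $B$ on $\overline D$, let $B_j$ be its Taylor coefficient of $|\tau|^{2j}$. In polar coordinates one finds
$$\frac1\pi\int_D\frac{t^2B}{y^2}\,dw=B_0+B_1\ell+O(t^2),\qquad\frac1\pi\int_D\frac{t^2B}{y^3}\,dw=\frac{B_0}{2t^2}+\frac{B_1}2+B_2\ell+O(t^2).$$
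The first formula gives
\beq\label{t1}
\av{|P_0|^2}=\av{|z|^{2m}}=1+(\alpha+\beta)^2\ell+O(t^2).
\eeq
Apply the second to
$$\overline P_0\tilde\eta=\kappa_1\bar\tau|w|^{2\alpha}+\kappa_2\tau w^\beta\bar w^{1+\beta}+\kappa_3t^2|w|^{2\alpha}.$$
Here $B_0=\kappa_3t^2$. Up to $O(t^2)$, we have $B_1=\kappa_1\alpha+\kappa_2(1+\beta)$ and $2B_2=\kappa_1\alpha^2(\alpha-1)+\kappa_2\beta^2(\beta+1)$. So
\beq\label{t2}
\av{P_0\overline{\tilde\varphi}}=-1+\frac{2\alpha\beta}\delta+\frac{\alpha^4-\alpha^3+\beta^4+\beta^3}\delta\,\ell+O(t^2).
\eeq
For $B=\overline{\mathcal R}\tilde\eta$ we have $B_0=0$ and $B_1=O(t^2)$. The mixed Taylor coefficients of $\overline{\mathcal R}$ are those of $w^\beta\bar w^\alpha$, so, up to $O(t^2)$,
$$B_2=\alpha\beta\Big(\kappa_1\frac{\beta-1}2+\kappa_2\frac{\alpha-1}2+\kappa_1\gamma+\kappa_2(1-\gamma)\Big).$$
Hence
\beq\label{t3}
\av{\overline{\mathcal R}\tilde\varphi}=\frac{\alpha\beta(2\alpha\beta-\gamma+2\gamma^2)}\delta\,\ell+O(t^2).
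\eeq
We add \eqref{t1}--\eqref{t3} and use the identity
$$(\alpha+\beta)^2\delta+\alpha^4-\alpha^3+\beta^4+\beta^3+\alpha\beta(2\alpha\beta-\gamma+2\gamma^2)=2\alpha\beta(\alpha^2+\beta^2).$$
This proves \eqref{J}.

\medskip
\emph{Step 4: conclusion.} We have $\alpha^2+\beta^2=(m^2-2pq)/n^2$. So \eqref{Finf}, \eqref{J} and \eqref{t1} give
$$\mathcal F(1,t)=F_\infty\Big(1+\frac{m^2}{n^2}\ell\Big)-\frac{2\ell}{n^2}\sum_{p+q=m,\ p\ne q}\frac{p^2q^2|h_{pq}|^2}{|p-q|(n-|p-q|)}+O(t^2).$$
In particular $s^{-d/n}F(s)=\mathcal F(1,1/s)\to F_\infty$.

Suppose that $F$ is constant. Then $\mathcal F(1,t)=F(0)\,t^{d/n}$, with $0<d/n\le1$. Letting $t\to0$ gives first $F_\infty=0$, and then $F(0)=0$, because $\ell=o(t^{d/n})$. The coefficient of $\ell$ must now vanish, which forces $P=0$. This contradiction proves (b). \qed

\end{document}
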